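\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{sketch}{\begin{proof}[Proof sketch (full proof in Appendix~\ref{sec:proofs})]}{\end{proof}}

\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\AG}{\mathbf{AG}\,}
\newcommand{\EF}{\mathbf{EF}\,}
\newcommand{\hole}{[\ ]}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Contextual validity under recursion:\\ a universal context and a linear reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

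\begin{document}
\maketitle

\begin{abstract}
A contextual formula, such as $(\mu X.c[X])\to\nu Y.c[Y]$, contains variables $c$ that range over formulas with holes. It is valid if all its instances are. For the modal $\mu$-calculus, Esparza and Rubio proposed two reductions of contextual to ordinary validity. One substitutes a context tailored to the formula, and the other comes with a quartic size bound. We show that both can give the wrong answer when a fixpoint variable is passed to a context. We then prove stronger theorems, which cover this case and allow contexts with any number of arguments.

First, a single CTL context, of size linear in $n$, tests the validity of all formulas with at most $n$ context occurrences, and linear size is necessary. Second, contextual validity reduces to ordinary validity with only a constant-factor increase in length, and so it is EXPTIME-complete. Third, the problem is PSPACE-complete over linear time and $\Sigma_2^p$-complete for formulas without modalities. The last result also shows that satisfiability in the full monotone $\mu$-calculus is $\Pi_2^p$-complete.
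\end{abstract}

\section{Introduction}

Calculations with fixpoints rely on laws that mention unspecified formulas. Two familiar ones are the rolling rule and the diagonal rule:
\[
\mu X.c[d[X]]\equiv c[\mu Y.d[c[Y]]],
\qquad\qquad
\mu X.\mu Y.c[X,Y]\equiv\mu Z.c[Z,Z].
\]
Here $c$ and $d$ are \emph{context variables}. They stand for formulas with holes, and the brackets show what goes into the holes. A law $\varphi\equiv\psi$ is correct when the \emph{contextual formula} $\varphi\leftrightarrow\psi$ is valid for every choice of contexts.

Esparza and Rubio~\cite{ER} initiated the automatic verification of such laws. For context variables with one argument they gave two reductions to ordinary validity. The first substitutes a \emph{canonical context} $\kappa_\varphi$ computed from the formula $\varphi$. The second builds a formula $\varphi_e$ with a clause for every pair of context occurrences, and they bound its length by $O(|\varphi|^4)$. They concluded that validity in the contextual $\mu$-calculus is EXPTIME-complete.

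Both reductions introduce a proposition for the truth value of each subformula $c[\psi]$. This works when $\psi$ is closed, as in propositional logic, CTL and LTL. If $\psi$ contains a free fixpoint variable, however, truth values do not tell least fixpoints from greatest ones. Consider
\begin{equation}\label{eq:two}
\varphi_1:=c[\true]\to\nu X.c[X],
\qquad\qquad
\varphi_2:=(\mu X.c[X])\to\nu Y.c[Y].
\end{equation}
The formula $\varphi_1$ is not valid, but the first reduction accepts it. The formula $\varphi_2$ is valid, but the second reduction rejects it (Examples~\ref{ex:one} and~\ref{ex:two}). So the EXPTIME bound needs a new proof. We obtain it from the second of the following three results, all of which hold for contexts of any arity and unrestricted recursion.

\paragraph{First result.}
The test context need not depend on the formula. For a unary variable $c$ let
\[
\upsilon_n(c):=\bigvee_{i=1}^n\Big(\mathsf a_i\wedge(\mathsf e_i\to\hole)\wedge
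\Box\big(\mathsf b_i\to\nu Y.((\mathsf t\to\hole)\wedge\Box(\mathsf m\to Y))\big)\Big),
\]
where the sans-serif letters are reserved propositions. Every formula $\varphi$ with at most $n$ occurrences of $c$ is valid iff $\upsilon_n(\varphi)$ is valid (Theorem~\ref{thm:universal}). This context is expressible in CTL. Its size is optimal up to a constant factor, even among contexts that depend on $\varphi$ (Proposition~\ref{prop:lower}).

\paragraph{Second result.}
Substitution copies the arguments of a context, so $\upsilon_n(\varphi)$ can be exponentially long. We give a translation that visits every subformula once and produces an equivalid ordinary formula of length $O(|\varphi|)$, with no sharing of subformulas (Theorem~\ref{thm:linear}). Instead of listing the pairs of context occurrences in the formula, the translation makes the model enumerate them in two modal steps.

\paragraph{Third result.}
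Both constructions duplicate successors, which is impossible over linear time. With a different method we prove that validity in the contextual linear-time $\mu$-calculus is PSPACE-complete (Theorem~\ref{thm:pspace}). This extends the treatment of LTL in~\cite{ER} to arbitrary fixpoints. The same method shows that validity is $\Sigma^p_2$-complete for formulas without modalities, like the two laws above (Theorem~\ref{thm:sigma}).

With unary variables, this last fragment is the monotone $\mu$-calculus. Vardi~\cite{V89} proved that satisfiability is NP-complete for its fixpoint-free part, and Hausmann and Schr\"oder~\cite{HS} extended the NP bound to alternation-free fixpoints. For the full logic the best upper bound we know of is EXPTIME~\cite{CKP,PP}. We obtain $\Pi_2^p$-completeness.

Several of our tools come from that area. Representing neighbourhoods by auxiliary states is a standard device~\cite{KW,PP}. The additional difficulty here is that a context can only inspect states reachable by the very transitions that $\Diamond$ and $\Box$ speak about. Our certificates combine the pre-models of Streett and Emerson~\cite{SE} with the rule for monotone modalities~\cite{V89}. The observation that this rule leads to games in which one player has polynomially many positions is from~\cite{HS}.

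\paragraph{Structure of the paper.}
Section~\ref{sec:logic} defines the logic and checks the two counterexamples. Section~\ref{sec:cert} introduces certificates, on which the upper bounds rest. The first two results are proved in Section~\ref{sec:mu}, and the third in Sections~\ref{sec:lin} and~\ref{sec:free}. Section~\ref{sec:concl} concludes.

\section{The contextual $\mu$-calculus}\label{sec:logic}

\paragraph{Formulas and instantiations.}
Each context variable $c$ has an arity $k\ge1$, and we write $[k]=\{1,\dots,k\}$. Contextual formulas are given by
\begin{align*}
\varphi::={}&\true\mid\false\mid p\mid\neg p\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mu X.\varphi\mid\nu X.\varphi\\
&\mid c[\varphi,\dots,\varphi]\mid\bar c[\varphi,\dots,\varphi].
\end{align*}
The term $\bar c[\psi_1,\dots,\psi_k]$ is the dual $\neg c[\neg\psi_1,\dots,\neg\psi_k]$. Closed formulas are negated by dualizing, which also defines $\to$ and $\leftrightarrow$.\footnote{The grammar of~\cite{ER} does not list duals, but its examples and its passage from equivalence to validity use context terms under negation. Without them, validity is decided by setting $c:=\false$.} A formula is \emph{ordinary} if it has no context variables. We write $\AG\psi$ for $\nu X.(\psi\wedge\Box X)$ and $\mathbf{EF}$ for the dual operator.

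A \emph{subformula} is a node of the syntax tree, so different occurrences are different subformulas, and $|\varphi|$ is their number. Different binders bind different variables. A \emph{context subformula} $\alpha$ is \emph{positive} if it has the form $c[\cdots]$ and \emph{negative} if it has the form $\bar c[\cdots]$. Its $j$-th argument is $\alpha_j$. A pair $(\alpha,\beta)$ is \emph{opposed} if $\alpha$ is positive, $\beta$ is negative, and they have the same context variable.

A Kripke structure $\K=(S,\to,\ell)$ labels each state with a set of propositions and gives it at least one successor. We write $R(s)$ for the states reachable from $s$ in zero or more steps. Ordinary formulas have their usual semantics. Their satisfiability problem is EXPTIME-complete, and the satisfiable ones have finite models~\cite{BW,EJ99}.

\begin{definition}[instantiation, validity]
A \emph{context} of arity $k$ is a closed ordinary formula that may contain the holes $\hole_1,\dots,\hole_k$ as unnegated atoms. An \emph{instantiation} $\sigma$ maps each context variable to a context of its arity. The formula $\sigma(\varphi)$ results from replacing $c$ by $\sigma(c)$ and $\bar c$ by the dual of $\sigma(c)$, and filling the holes with the arguments without capturing variables. A closed formula $\varphi$ is \emph{valid} if, for every $\sigma$, $\sigma(\varphi)$ holds at all states of all Kripke structures. It is \emph{satisfiable} if $\neg\varphi$ is not valid.
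\end{definition}

\begin{remark}[non-monotonic contexts]
If an argument position only receives closed formulas, its hole may also be allowed to occur negated. Working from the inside out, replace each argument $\psi$ in such a position by a fresh proposition $p$, and add the top-level conjunct $\AG(p\leftrightarrow\psi)$. Then split the position into two, which receive $p$ and $\neg p$. This preserves satisfiability at linear cost. So Theorems~\ref{thm:linear} and~\ref{thm:pspace} also cover this extension, which \cite[Appendix~B]{ER} does not carry out for the $\mu$-calculus.
\end{remark}

\paragraph{Interpretations.}
We identify a tuple $\vec U=(U_1,\dots,U_k)$ of sets of states with the set $\{(j,t)\mid t\in U_j\}$.

\begin{definition}[interpretation]
An \emph{interpretation} $N$ on $\K$ assigns to each $c$ of arity $k$ and each state $s$ a family $N_c(s)$ of subsets of $[k]\times R(s)$. If the arguments denote $\vec U$, then $c[\cdots]$ holds at $s$ iff some $A\in N_c(s)$ is contained in $\vec U$, and $\bar c[\cdots]$ holds at $s$ iff every $A\in N_c(s)$ meets $\vec U$.
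\end{definition}

An instantiation $\sigma$ \emph{induces} an interpretation: $N_c(s)$ contains those $\vec U\subseteq[k]\times R(s)$ that make $\sigma(c)$ true at $s$ when assigned to the holes. Contexts are monotone, and their truth at $s$ depends only on $R(s)$. Hence $\varphi$ under this interpretation holds at the same states as $\sigma(\varphi)$.

We often compare two readings of one formula. A \emph{semantics of $\varphi$ over $S$} assigns a monotone operator $F_\psi\colon\mathcal P(S)^k\to\mathcal P(S)$ to each subformula $\psi$ with $k\geq0$ children, except for variables and binders, which keep their usual meaning.

\begin{lemma}[transfer]\label{lem:transfer}
Let $F$ and $F'$ be semantics of a closed formula $\varphi$ over $S$ and $S'$, and let $\pi\colon S'\to S$. If
$\pi^{-1}F_\psi(U_1,\dots,U_k)\subseteq F'_\psi(\pi^{-1}U_1,\dots,\pi^{-1}U_k)$
for all $\psi$ and $\vec U$, then $\pi^{-1}\sem\varphi^F\subseteq\sem\varphi^{F'}$. The same holds with equality in place of both inclusions.
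\end{lemma}

\begin{proof}
By structural induction, $\pi^{-1}\sem\psi^F_\eta$ is contained in (respectively, equal to) $\sem\psi^{F'}_{\pi^{-1}\circ\eta}$ for every valuation $\eta$. At a binder, compare the ordinal approximants of the two fixpoints by transfinite induction. Successor steps use the hypothesis for the body and monotonicity. The initial and limit steps hold because $\pi^{-1}$ preserves arbitrary unions and intersections.
\end{proof}

\paragraph{The evaluation game.}
Give each fixpoint variable a positive \emph{priority} in $D=\{0,\dots,2|\varphi|\}$, odd for $\mu$ and even for $\nu$, with outer variables above inner ones. Occurrences of a variable have its priority, and all other subformulas have priority $0$. An infinite sequence is \emph{even} if the highest priority that occurs infinitely often in it is even.

The evaluation game has positions $(s,\psi)$. Eve moves at $\vee$ and $\Diamond$, and Adam at $\wedge$ and $\Box$. From a binder or its variable, play moves to the body of the binder. At $(s,\alpha)$ with $\alpha=c[\cdots]$, Eve picks $A\in N_c(s)$, Adam picks $(j,t)\in A$, and play continues at $(t,\alpha_j)$. At $\bar c[\cdots]$ the roles are exchanged. A player who cannot move loses. Eve wins at a literal or constant iff it is true, and she wins an infinite play iff it is even.

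This is the usual game once the sets $A$ are regarded as extra states. So $\varphi$ holds at $s$ iff Eve wins from $(s,\varphi)$, and one positional strategy wins from all her winning positions~\cite{BW,EJ91}.

\paragraph{The reductions of Esparza and Rubio.}
We now check the claims about the formulas~(\ref{eq:two}).

\begin{example}\label{ex:one}
The canonical context of \cite[Section~4.2]{ER} is the conjunction of the formulas $\AG(\hole\to\psi^*)\to p_{c[\psi]}$ over all context subformulas $c[\psi]$. Here $\psi^*$ is $\psi$ with context subformulas replaced by their propositions and free variables replaced by their fixpoint formulas. For $\varphi_1$ put $q=p_{c[\true]}$ and $p=p_{c[X]}$. Then $X^*=\nu X.p\equiv p$, and so
\[
\kappa_{\varphi_1}(c)\equiv q\wedge\big(p\vee\EF(\hole\wedge\neg p)\big).
\]
Filling the hole with $\true$ or with $q$ gives a formula equivalent to $q$. Hence the greatest fixpoint is $q$, and $\kappa_{\varphi_1}(\varphi_1)\equiv q\to q$ is valid. But $c:=p\wedge\Box\hole$ turns $\varphi_1$ into $p\to\AG p$, which is not valid.
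\end{example}

\begin{example}\label{ex:two}
Up to vacuous binders, the formula that \cite[Section~4.3]{ER} builds for $\varphi_2$ has the conclusion $p_{c[X]}\to p_{c[Y]}$ and, for $Z,Z'\in\{X,Y\}$, the premises
\[
\AG\big(\AG(p_Z\to p_{Z'})\to(p_{c[Z]}\to p_{c[Z']})\big)
\quad\text{and}\quad
\AG(p_Z\leftrightarrow p_{c[Z]}).
\]
It is false in the one-state structure where exactly $p_X$ and $p_{c[X]}$ hold. But $\varphi_2$ is valid, since a least fixpoint is contained in the greatest one.
\end{example}

\section{Certificates and selections}\label{sec:cert}

The examples show that we must record why a subformula holds, and not only whether it does. We use two forms of such a record. Fix a closed formula $\varphi$, and let $Q$ be its set of subformulas.

\begin{definition}[certificate]
A \emph{certificate} on $\K$ is a possibly infinite directed graph whose vertices, called \emph{tokens}, carry labels in $S\times Q$. Every edge either follows a move of the evaluation game at a non-context subformula, or is a \emph{jump} from a label $(s,\alpha)$ to a label $(t,\alpha_j)$, where $\alpha$ is a context subformula and $t\in R(s)$. We require:
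\begin{itemize}
\item[(C1)] Literals and constants are true at the state of their token. A token for $\vee$ or $\Diamond$ has a successor for some move of the game. Every other token for a non-context subformula has a successor for every move.
\item[(C2)] If tokens $x,y$ have labels $(s,\alpha),(s,\beta)$ with $(\alpha,\beta)$ opposed, then there are $j$ and $t$ such that $x$ has a successor labelled $(t,\alpha_j)$ and $y$ has one labelled $(t,\beta_j)$.
\item[(C3)] Every infinite path is even.
\end{itemize}
It \emph{certifies} $s$ if some token is labelled $(s,\varphi)$. It is \emph{simple} if distinct tokens have distinct labels.
\end{definition}

\begin{definition}[selection]
A \emph{selection} on $\K$ is a partial map that sends a context subformula $\alpha$ of arity $k$ and a state $s$ to a set $A_\alpha(s)\subseteq[k]\times R(s)$. We require $A_\alpha(s)\cap A_\beta(s)\ne\emptyset$ whenever $(\alpha,\beta)$ is opposed and both sets are defined. Under a selection, a positive or negative $\alpha$ whose arguments denote $\vec U$ holds at $s$ iff $A_\alpha(s)$ is defined and contained in $\vec U$.
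\end{definition}

\begin{lemma}[certificate lemma]\label{lem:cert}
For every state $s$ of $\K$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ holds at $s$ under some interpretation;
\item some certificate certifies $s$;
\item some simple certificate certifies $s$;
\item $\varphi$ holds at $s$ under some selection;
\item $\varphi$ holds at $s$ under an interpretation in which every $|N_c(t)|$ is at most the number of positive occurrences of $c$ in $\varphi$.
\end{enumerate}
\end{lemma}

\begin{sketch}
A positional winning strategy of Eve is a simple certificate, and its jumps form a selection. The sets attached to positive occurrences form an interpretation, and the intersection property takes care of the negative occurrences.
\end{sketch}

\begin{example}
The negation of $\varphi_2$ is $(\mu X.c[X])\wedge\mu Y.\bar c[Y]$. In a certificate, (C1) and (C2) lead from tokens for $c[X]$ and $\bar c[Y]$ at a common state to another such pair, and so on forever. The resulting paths violate (C3), which confirms that $\varphi_2$ is valid.
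\end{example}

\section{Validity of contextual $\mu$-calculus formulas}\label{sec:mu}

Sans-serif letters denote reserved propositions, which do not occur in $\varphi$. In the constructions below, $G$ and $H$ range over sets of pairs $(j,t)$ of an argument index and a state.

\subsection{A universal instantiation}

\begin{definition}[universal instantiation]
For $n\ge1$ and $c$ of arity $k$, let
\begin{align*}
\upsilon_n(c)&:=\bigvee_{i=1}^n\Big(\mathsf a^c_i\wedge\bigwedge_{j=1}^k(\mathsf e^c_{ij}\to\hole_j)\wedge\Box(\mathsf b^c_i\to\mathit{walk})\Big),\\
\mathit{walk}&:=\nu Y.\Big(\bigwedge_{j=1}^k(\mathsf t_j\to\hole_j)\wedge\Box(\mathsf m\to Y)\Big).
\end{align*}
\end{definition}

The context is expressible in CTL, because $\nu Y.(\psi\wedge\Box(\mathsf m\to Y))\equiv\psi\wedge\mathbf{AX}\,\mathbf A(\psi\,\mathbf W\,\neg\mathsf m)$. Its $i$-th disjunct checks the $i$-th set of $N_c(s)$ by walking through a private copy of the states below $s$.

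\begin{lemma}[realization]\label{lem:real}
Let $N$ be an interpretation on $\K$ with $|N_c(s)|\le n$ for all $c$ and $s$. If $\varphi$ holds at some state under $N$, then $\upsilon_n(\varphi)$ is satisfiable.
\end{lemma}

\begin{proof}
Enumerate $N_c(s)$ as $A^c_1(s),A^c_2(s),\dots$ We define a structure $\K'$ with states $(s,G,\tau)$, where $\tau$ is $\mathsf m$ or some $\mathsf b^c_i$. For each transition $s\to s'$, the state $(s,G,\tau)$ has the successor $(s',G,\mathsf m)$, and the successors $(s',A^c_i(s),\mathsf b^c_i)$ for all $c$ and $i\le|N_c(s)|$. It satisfies exactly the following propositions:
\begin{itemize}
\item $\tau$ and the non-reserved propositions of $s$;
\item $\mathsf t_j$ if $(j,s)\in G$;
\item $\mathsf a^c_i$ if $i\le|N_c(s)|$, and $\mathsf e^c_{ij}$ if moreover $(j,s)\in A^c_i(s)$.
\end{itemize}
Let $\pi(s,G,\tau)=s$. The map $\pi$ sends the successors of $v$ onto those of $\pi(v)$, so $\pi^{-1}$ commutes with all ordinary connectives of $\varphi$.

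Let each hole $\hole_j$ denote $\pi^{-1}U_j$. The $\mathsf m$-successors keep $G$, so $\mathit{walk}$ holds at $(s,G,\tau)$ iff $G\cap([k]\times R(s))\subseteq\vec U$. Since $R(s)=\{s\}\cup\bigcup_{s\to s'}R(s')$, the $i$-th disjunct of $\upsilon_n(c)$ holds at $(s,G,\tau)$ iff $i\le|N_c(s)|$ and $A_i^c(s)\subseteq\vec U$. Hence $\pi^{-1}$ commutes with $c$, and by complementation with $\bar c$. By Lemma~\ref{lem:transfer}, $\sem{\upsilon_n(\varphi)}=\pi^{-1}\sem\varphi^N$, which is not empty.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $\varphi$ be closed, and let every context variable $c$ occur at most $n$ times in it, as $c$ or $\bar c$. Then $\varphi$ is valid (resp.\ satisfiable) iff $\upsilon_n(\varphi)$ is valid (satisfiable). Moreover, $\varphi$ is satisfiable iff it holds at some state of some structure under some interpretation.
\end{theorem}

\begin{proof}
If $\sigma(\varphi)$ is satisfiable, then $\varphi$ holds somewhere under the interpretation induced by $\sigma$. If $\varphi$ holds somewhere under an interpretation, then $\upsilon_n(\varphi)$ is satisfiable by Lemma~\ref{lem:cert}(5) and Lemma~\ref{lem:real}. If $\upsilon_n(\varphi)$ is satisfiable, then so is $\varphi$ by definition. For validity, apply this to $\neg\varphi$.
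\end{proof}

The dependence on $n$ cannot be improved. In particular, no fixed context works for all formulas.

\begin{proposition}[optimality]\label{prop:lower}
For every $n\geq 1$ there is a non-valid formula of length $O(n)$, with $2n$ occurrences of one unary variable $c$, that becomes valid whenever $c$ is replaced by a context with fewer than $n$ modal operators.
\end{proposition}

\begin{proof}
Put $\mathit{row}_i=x_{i-1}\wedge\neg x_i$ and $\mathit{col}_i=y_{i-1}\wedge\neg y_i$. The formula is the negation of
\begin{align*}
\lambda_n:={}&\neg q\wedge\Box\Box\AG\neg q\wedge\Box\bigwedge_{i=1}^n\big((x_i\to x_{i-1})\wedge(y_i\to y_{i-1})\big)\\
&\wedge\bigwedge_{i=1}^n\big(c[q\wedge\mathit{row}_i]\wedge\neg c[q\wedge\neg\mathit{col}_i]\big).
\end{align*}
To satisfy $\lambda_n$, let $c:=\bigvee_i\Box(\mathit{row}_i\to\hole)$. Take a root that has, for all $i,j\in[n]$, one successor satisfying $q\wedge\mathit{row}_i\wedge\mathit{col}_j$, and let these successors lead to a sink without $q$.

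Now suppose that $\lambda_n$ holds at a state $s$ when $c$ is a context $\gamma$ with fewer than $n$ modal operators. Let $M$ be the set of $q$-states in $R(s)$. Then $M$ consists of successors of $s$, we have $s\notin M$, and $R(u)\cap M\subseteq\{u\}$ for every successor $u$ of $s$. The formulas $\mathit{row}_i$ define pairwise disjoint sets $\mathit{Row}_i\subseteq M$, and the formulas $\mathit{col}_j$ define pairwise disjoint sets $\mathit{Col}_j\subseteq M$.

Consider the evaluation game of $\gamma$ when the hole denotes $U\subseteq M$. Whether Eve wins a position at a successor $u$ of $s$ depends only on whether $u\in U$, and does so monotonically. So if the winner of $(s,\Box\psi)$ depends on $U$ at all, then Eve wins iff $T\subseteq U$, for some fixed nonempty $T\subseteq M$. Likewise, if the winner of $(s,\Diamond\psi)$ depends on $U$, then she wins iff $T\cap U\neq\emptyset$, for some fixed nonempty $T\subseteq M$.

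There are fewer than $n$ of these sets $T$, and each is contained in at most one row and at most one column. Choose $i$ and $j$ such that none is contained in $\mathit{Row}_i$ or in $\mathit{Col}_j$. Then every modal position at $s$ that Eve wins for $U=\mathit{Row}_i$ is also won for $U=M\setminus\mathit{Col}_j$. A play from $(s,\gamma)$ stays at $s$ until its first modal position, and the hole is false at $s$ in both games. Eve wins from $(s,\gamma)$ in the first game, so she also wins in the second. This contradicts the conjunct $\neg c[q\wedge\neg\mathit{col}_j]$.
\end{proof}

\subsection{A linear reduction}

We encode a selection in the model. Every transition is stretched into three steps, and $\mathsf r$ marks the original states. The first step chooses a positive occurrence $\alpha$, and the second chooses an opposed occurrence $\beta$. From there a marked path leads to a common element of $A_\alpha$ and $A_\beta$. Let
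\[
\Lambda:=\mathsf r\to\Box(\neg\mathsf r\wedge\Box(\neg\mathsf r\wedge\Box\mathsf r)).
\]

\begin{definition}[linear translation]
The translation $\sharp$ leaves constants, literals and variables unchanged, and commutes with $\wedge$, $\vee$ and the binders. Further, $(\Diamond\psi)^\sharp=\Diamond^3\psi^\sharp$ and $(\Box\psi)^\sharp=\Box^3\psi^\sharp$. For a context subformula $\alpha$ with variable $c$ of arity $k$,
\begin{align*}
\alpha^\sharp:=\mathit{act}_\alpha\wedge\nu Y.\Big(&\big(\mathsf r\to\Box^2(\mathsf b_\alpha\to Y)\big)\wedge\big(\neg\mathsf r\to\Box^3(\mathsf m\to Y)\big)\\
&\wedge\bigwedge_{j=1}^k\big(\mathit{hit}_{\alpha,j}\to\nu Z.((\mathsf r\wedge\alpha_j^\sharp)\vee(\neg\mathsf r\wedge\Box Z))\big)\Big),
\end{align*}
where all new bound variables are fresh and
\begin{align*}
\mathit{hit}_{\alpha,j}&:=\big(\mathsf r\wedge\Diamond^2(\mathsf b_\alpha\wedge\mathsf u_j)\big)\vee(\neg\mathsf r\wedge\mathsf t_j),\\
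\mathit{act}_\alpha&:=
\begin{cases}
\Diamond(\mathsf g_c\wedge\Box\mathsf b_\alpha)&\text{if $\alpha$ is positive,}\\
\Box(\mathsf g_c\to\Diamond(\mathsf b_\alpha\wedge\mathit{wit}_k))&\text{if $\alpha$ is negative,}
\end{cases}\\
\mathit{wit}_k&:=\bigvee_{j=1}^k\mathsf u_j\vee\mu V.\Big(\bigvee_{j=1}^k\mathsf t_j\vee\Diamond^3(\mathsf m\wedge V)\Big).
\end{align*}
\end{definition}

Call a structure $\K'$ \emph{layered} if $\Lambda$ holds at all its states. Its \emph{core} $\hat\K$ has the $\mathsf r$-states as states and the paths of length three as transitions. A \emph{port of $s$} is a state two steps after the $\mathsf r$-state $s$. Ports falsify $\mathsf r$, and their successors satisfy it. A port $x_0$ \emph{leads to} $(j,t)$ if there are ports $x_1,\dots,x_l$ with $l\ge0$ such that each of them satisfies $\mathsf m$ and lies three steps after the previous port, $x_l$ satisfies $\mathsf t_j$, and $x_l\to t$.

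For an $\mathsf r$-state $s$, let $\hat A_\alpha(s)$ be defined iff $\mathit{act}_\alpha$ holds at $s$. It contains $(j,t)$, for $j\in[k]$, iff $s$ has a $\mathsf b_\alpha$-port $x$ such that either $x$ leads to $(j,t)$, or $x$ satisfies $\mathsf u_j$ and $t=s$.

\begin{lemma}[decoding]\label{lem:decode}
If $\K'$ is layered, then $\hat A$ is a selection on $\hat\K$. An $\mathsf r$-state satisfies $\varphi^\sharp$ in $\K'$ iff it satisfies $\varphi$ in $\hat\K$ under $\hat A$.
\end{lemma}

\begin{proof}
Every state that occurs in $\hat A_\alpha(s)$ is reached from $s$ in a multiple of three steps, and so is reachable in $\hat\K$. Let $(\alpha,\beta)$ be opposed, and let $\mathit{act}_\alpha$ and $\mathit{act}_\beta$ hold at $s$. By the first formula, $s$ has a $\mathsf g_c$-successor all of whose successors satisfy $\mathsf b_\alpha$. By the second, one of them satisfies $\mathsf b_\beta\wedge\mathit{wit}_k$. For some $j\in[k]$, this port satisfies $\mathsf u_j$ or leads to a pair $(j,t)$. Either way it gives a common element of $\hat A_\alpha(s)$ and $\hat A_\beta(s)$.

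Let each $\alpha_j^\sharp$ denote an arbitrary set $U_j$. The $j$-th formula $\nu Z.(\cdots)$ holds at an $\mathsf r$-state iff that state is in $U_j$, and at a port iff all its successors are in $U_j$. At an $\mathsf r$-state $s$, the formula $\nu Y.(\cdots)$ asks that its last conjunct hold at $s$, at the $\mathsf b_\alpha$-ports of $s$, and at all ports reached from these through $\mathsf m$-ports. Therefore $\alpha^\sharp$ holds at $s$ iff $\hat A_\alpha(s)$ is defined and contained in $\vec U$. At $\mathsf r$-states, $\Diamond^3$ and $\Box^3$ are the modalities of $\hat\K$. Regard $\sharp$ as a semantics of $\varphi$ over the states of $\K'$, and apply Lemma~\ref{lem:transfer}, with equality, to the inclusion of $\hat\K$ in $\K'$.
\end{proof}

\begin{lemma}[encoding]\label{lem:encode}
If $\varphi$ holds at a state $s_0$ of $\K$ under a selection $A$, then $\varphi^\sharp$ holds at an $\mathsf r$-state of some layered structure.
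\end{lemma}

\begin{proof}
The $\mathsf r$-states of $\K'$ are the pairs $(s,G)$, which also carry the non-reserved propositions of $s$. Each has its own successors and ports, and every port has exactly one successor. The successors of $(s,G)$ are as follows.
\begin{itemize}
\item One unlabelled state. For each $s\to s'$ it is followed by a port labelled $\mathsf m$ with successor $(s',G)$.
\item One state labelled $\mathsf g_c$ for each positive $\alpha=c[\cdots]$ with $A_\alpha(s)$ defined. For each $s\to s'$ it is followed by a port labelled $\mathsf b_\alpha$ with successor $(s',\emptyset)$. For each $s\to s'$ and each $\beta$ opposed to $\alpha$ with $A_\beta(s)$ defined, it is also followed by a port with successor $(s',H)$, where $H=A_\alpha(s)\cap A_\beta(s)$. That port is labelled $\mathsf b_\alpha$, $\mathsf b_\beta$, and every $\mathsf u_j$ with $(j,s)\in H$.
\end{itemize}
In addition, every port with successor $(s',H)$ is labelled with all $\mathsf t_j$ such that $(j,s')\in H$.

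This structure is layered. The map $\pi(s,G)=s$ sends the $\hat\K$-successors of $(s,G)$ onto the successors of $s$. A port with successor $(s',H)$ leads exactly to the pairs $(j,(t,H))$ with $(j,t)\in H$ and $t\in R(s')$.

Let $A_\alpha(s)$ be defined. We claim that $\mathit{act}_\alpha$ holds at $(s,G)$. For positive $\alpha$ this is immediate. For negative $\alpha$, each $\mathsf g_c$-successor comes from an opposed occurrence, and the corresponding set $H$ contains some $(j,t)$ with $t\in R(s)$. If $t=s$, the ports for this pair of occurrences satisfy $\mathsf u_j$. Otherwise $t\in R(s')$ for some $s\to s'$, and the port for $s'$ leads to $(j,(t,H))$. In both cases some $\mathsf b_\alpha$-port after that successor satisfies $\mathit{wit}_k$, which proves the claim.

Every $\mathsf b_\alpha$-port of $(s,G)$ has a successor $(s',H)$ with $H\subseteq A_\alpha(s)$. So $(j,v)\in\hat A_\alpha(s,G)$ implies $(j,\pi(v))\in A_\alpha(s)$. By Lemma~\ref{lem:transfer}, $\varphi$ holds at $(s_0,\emptyset)$ under $\hat A$. By Lemma~\ref{lem:decode}, $\varphi^\sharp$ holds there.
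\end{proof}

\begin{theorem}\label{thm:linear}
A closed contextual formula $\varphi$ is satisfiable iff the ordinary formula $\mathsf r\wedge\AG\Lambda\wedge\varphi^\sharp$ is satisfiable. It is valid iff the ordinary formula $(\mathsf r\wedge\AG\Lambda)\to\neg((\neg\varphi)^\sharp)$ is valid. Both formulas have length $O(|\varphi|)$, with a constant independent of the arities.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:universal} and Lemma~\ref{lem:cert}, $\varphi$ is satisfiable iff it holds somewhere under a selection. In that case $\mathsf r\wedge\AG\Lambda\wedge\varphi^\sharp$ is satisfiable by Lemma~\ref{lem:encode}. Conversely, the reachable part of a model of this formula is layered, and Lemma~\ref{lem:decode} provides the selection. Validity follows by negation. As for the length, each $\alpha_j^\sharp$ occurs exactly once in $\alpha^\sharp$, and a subformula with $k$ children contributes $O(k+1)$ further symbols.
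\end{proof}

\begin{corollary}
For contextual $\mu$-calculus formulas with context variables of arbitrary arity, validity, satisfiability and equivalence are EXPTIME-complete.
\end{corollary}

\begin{proof}
The translation is computable in polynomial time, and ordinary formulas are a special case of contextual ones.
\end{proof}

\section{Validity of contextual linear-time formulas}\label{sec:lin}

A structure is \emph{linear} if every state has exactly one successor, so that $\Diamond$ and $\Box$ both mean ``next''. \emph{Linear validity} and \emph{linear satisfiability} are defined as before, over linear structures only. A \emph{lasso} is a finite linear structure consisting of a possibly empty initial segment followed by a loop. For ordinary formulas, linear satisfiability is PSPACE-complete and implies satisfiability at the first state of a lasso~\cite{V88}.

\begin{lemma}\label{lem:lasso}
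$\varphi$ is linearly satisfiable iff some certificate on a lasso certifies its first state.
\end{lemma}

\begin{proof}
If $\sigma(\varphi)$ holds on a lasso, apply Lemma~\ref{lem:cert} to the induced interpretation. Conversely, a certificate yields an interpretation $N$ under which $\varphi$ holds. Name each state $t$ by a fresh proposition $\mathsf n_t$. Then the context
$\bigvee_s\bigvee_{A\in N_c(s)}\big(\mathsf n_s\wedge\bigwedge_{(j,t)\in A}\AG(\mathsf n_t\to\hole_j)\big)$
defines the same operator as $N_c$.
\end{proof}

The difficulty lies in the loop, where jumps may go backwards and close cycles. We build the loop from finite blocks, and use one summary for all paths from a block boundary to a block boundary. A similar device is used for nominals in the hybrid $\mu$-calculus~\cite{SV}. Once the summary is fixed, the blocks can be chosen one at a time in a game.

\begin{definition}[block, summary]
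A \emph{letter} consists of a truth assignment to the propositions of $\varphi$ and a choice of one disjunct of each disjunction in $Q$. A \emph{block} is a word $w=w_0\cdots w_{L-1}$ with $L\ge1$.

The graph $\Gamma_w$ has the vertices $(i,\psi)\in\{0,\dots,L\}\times Q$, and we call $i$ the \emph{column}. For $i<L$, its edges are the moves of the evaluation game, where modalities move to column $i+1$ and disjunctions move only to the disjunct chosen by $w_i$. Context subformulas and vertices in column $L$ have no outgoing edges. A vertex is \emph{safe} if all infinite paths from it are even, and no path from it reaches a literal or constant in a column $i<L$ that is false in $w_i$.

A \emph{summary} is a pair $(B,\Delta)$ with $B\subseteq Q$ and $\Delta\subseteq B\times D\times B$, such that the highest label on every cycle of the edge-labelled graph $\Delta$ is even.
\end{definition}

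Fix a summary and an even number $\top>\max D$. A \emph{thread} is a triple $(o,d,\alpha)$, where $o\in B\cup\{\bot\}$, $d\in D$, and $\alpha$ is a context subformula. It describes a path that last crossed a boundary at $o$ (or never did, if $o=\bot$), has since seen highest priority $d$, and has now reached $\alpha$.

\begin{definition}[block game]
The positions are $*$ and the pairs of threads $((o_1,d_1,\alpha),(o_2,d_2,\beta))$ with $(\alpha,\beta)$ opposed. A round has two steps.
\begin{enumerate}
\item Builder picks a block $w$. For each $b\in B$, the vertex $(0,b)$ is a \emph{boundary source}, annotated with $(b,0)$. Unless the position is $*$, she also picks a column $i<L$ and an argument index $j$. Then $(i,\alpha_j)$ is \emph{source~1}, annotated with $(o_1,d_1)$, and $(i,\beta_j)$ is \emph{source~2}, annotated with $(o_2,d_2)$.

A \emph{trail} is a source together with a finite path of $\Gamma_w$ starting at it. If the source is annotated with $(o,d)$, and the path has highest priority $e$ and last subformula $\psi$, then the \emph{value} of the trail is $(o,\max(d,e),\psi)$. The move is \emph{legal} if all sources are safe and every trail ending in column $L$ has its value in $\Delta\cup(\{\bot\}\times D\times B)$.

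\item Refuter replies with two trails that end in one column $<L$ at an opposed pair. Their values form the next position. The reply has the \emph{label} $(h_1,e_1,h_2,e_2)$. If trail $x$ starts at source 1 or 2, then $h_x$ is that number and $e_x$ is the highest priority of the trail. If it starts at a boundary source, then $(h_x,e_x)=(1,\top)$.
\end{enumerate}
A player with no legal move loses. Let $(h^n_1,e^n_1,h^n_2,e^n_2)$, for $n\ge1$, be the labels of an infinite play. A \emph{line} is a sequence $x_1x_2\cdots\in\{1,2\}^\omega$ with $h^{n+1}_{x_{n+1}}=x_n$ for all $n$. Builder wins if $e^1_{x_1}e^2_{x_2}\cdots$ is even for every line.
\end{definition}

Let $W$ be the set of opposed pairs $(\alpha,\beta)$ such that Builder wins from $((\bot,0,\alpha),(\bot,0,\beta))$. These are the pairs that the loop can serve on behalf of the initial segment.

\begin{definition}[stem]
A \emph{stem} consists of a chain of states $0\to1\to\dots\to m$, with $m\ge0$, and a graph of tokens on it with distinct labels and with edges as in a certificate. Some token is labelled $(0,\varphi)$. Tokens at $m$ have their subformula in $B$, have no successors, and are not targets of jumps. The remaining tokens satisfy (C1) and (C3), and they satisfy (C2) for all opposed pairs outside $W$.
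\end{definition}

\begin{lemma}[decomposition]\label{lem:decomp}
$\varphi$ is linearly satisfiable iff there is a summary for which Builder wins from $*$ and a stem exists.
\end{lemma}

\begin{sketch}
Given a simple certificate on a lasso, Builder always plays its loop. Conversely, the blocks of a finite-memory winning strategy are concatenated into one loop, with the trails as tokens. Condition (C3) then follows from the summary, from safety, or from the winning condition, depending on the shape of the path.
\end{sketch}

\begin{lemma}[solving the game]\label{lem:solve}
Given a summary, the winner from each position and the existence of a stem can be decided in polynomial space.
\end{lemma}

\begin{sketch}
There are only two threads, and each has one parent. So an automaton of polynomial size turns the condition on lines into a conjunction of three parity conditions. Refuter then has positional strategies, and these have descriptions of polynomial size. Blocks and stems are examined one column at a time.
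\end{sketch}

\begin{theorem}\label{thm:pspace}
Linear validity and linear satisfiability of contextual $\mu$-calculus formulas are PSPACE-complete.
\end{theorem}

\begin{proof}
Summaries have polynomial size. Enumerate them and apply Lemmas~\ref{lem:decomp} and~\ref{lem:solve}. Hardness holds already for ordinary formulas.
\end{proof}

\section{Validity of contextual formulas without modalities}\label{sec:free}

A formula is \emph{modality-free} if it contains neither $\Diamond$ nor $\Box$. The contexts substituted into it remain unrestricted. Its truth under an interpretation does not depend on the transitions, so we may assume that all states are reachable from each other. By Theorem~\ref{thm:universal}, satisfiability of modality-free formulas with unary variables is therefore exactly satisfiability in the monotone $\mu$-calculus over neighbourhood models~\cite{HS}, with $c$ and $\bar c$ as the modalities.

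\begin{theorem}\label{thm:sigma}
For modality-free contextual formulas, validity is $\Sigma_2^p$-complete and satisfiability is $\Pi^p_2$-complete. Hardness holds with unary variables. In particular, satisfiability in the monotone $\mu$-calculus is $\Pi_2^p$-complete.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We claim that $\varphi$ is satisfiable iff Builder wins from $*$ for the summary $(\{\varphi\},\emptyset)$. If she wins, apply Lemma~\ref{lem:decomp} with the stem whose only token is $(0,\varphi)$.

Conversely, take a finite model of some $\sigma(\varphi)$ and its induced interpretation $N$. Replace the transitions by one cycle through all states, starting at a state where $\varphi$ holds. Then $N$ is still an interpretation, and $\varphi$ still holds at that state. The proof of Lemma~\ref{lem:decomp} shows that Builder wins from $*$ for a summary with $\varphi\in B$. No edge of $\Gamma_w$ changes the column, so $\Delta$ is irrelevant, and deleting boundary sources only helps her. This proves the claim.

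The proof of Lemma~\ref{lem:solve} shows that Refuter wins iff some set $E$ of polynomial size satisfies conditions (i) and (ii) stated there. Condition (ii) is decidable in polynomial time. Condition (i) quantifies universally over Builder's moves. Only columns $0$ and $i$ of a block now matter, so blocks of length at most two suffice, and (i) is in coNP. Hence unsatisfiability is in $\Sigma_2^p$.

\emph{Lower bound.} We reduce from the truth of $\forall p_1\cdots p_n\,\exists\vec q\;\theta$, where $\theta$ is propositional and in negation normal form. The pattern of priorities comes from the hardness proof for games with two parity objectives by Chatterjee, Henzinger and Piterman~\cite{CHP}. Let $\varphi=\chi_1\wedge\chi_2$, where
\begin{align*}
\chi_1&=\nu X_{2n}.\mu X_{2n-1}\cdots\nu X_2.\mu X_1.\ \theta\wedge\bigwedge_{i=1}^n\big((p_i\vee c_i[X_{2i-1}])\wedge(\neg p_i\vee c_i[X_{2i}])\big),\\
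\chi_2&=\nu Y_{2n}.\mu Y_{2n-1}\cdots\nu Y_2.\mu Y_1.\ \bigwedge_{i=1}^n\big((p_i\vee\bar c_i[Y_{2i}])\wedge(\neg p_i\vee\bar c_i[Y_{2i-1}])\big).
\end{align*}
The priority of a variable is its index.

Suppose that the sentence is true. Take one state for each assignment to $\vec p$, extend its label so that $\theta$ holds, and connect all states. Let $N_{c_i}(s)=\{\{(1,s')\}\}$, where $s'$ is $s$ with $p_i$ flipped. Eve wins inside $\theta$, and in the other disjunctions she picks the literal whenever it is true. In an infinite play, let $i$ be the largest index such that $p_i$ is flipped infinitely often. It is flipped infinitely often in both directions, so the highest priority seen infinitely often is $2i$. Hence $\varphi$ holds under $N$, and it is satisfiable by Theorem~\ref{thm:universal}.

Suppose instead that some assignment $a$ to $\vec p$ has no extension satisfying $\theta$, and that $\varphi$ has a certificate. It contains tokens for the innermost bodies of $\chi_1$ and $\chi_2$ at a common state $s$. By (C1), $\theta$ holds at $s$, so $s$ differs from $a$ at some $p_i$. If $a(p_i)=1$, then (C1) leads from the two tokens to tokens for $c_i[X_{2i-1}]$ and $\bar c_i[Y_{2i}]$ at $s$. If $a(p_i)=0$, it leads to $c_i[X_{2i}]$ and $\bar c_i[Y_{2i-1}]$. By (C2) and (C1), the two paths continue through these variables to the two bodies at a common state.

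Repeating this gives two infinite paths. Let $i$ be the largest index used infinitely often. One of the paths, determined by $a(p_i)$, sees $2i-1$ infinitely often and never sees $2i$. This contradicts (C3), so $\varphi$ is unsatisfiable.
\end{proof}

\section{Conclusions}\label{sec:concl}

Contextual validity in the $\mu$-calculus reduces to ordinary validity with a constant-factor increase in length, even when contexts have several arguments and take part in recursion. One CTL context of optimal size tests all formulas with a given number of context occurrences. The problem is EXPTIME-complete in general, PSPACE-complete over linear time, and $\Sigma^p_2$-complete without modalities.

Our linear-time procedure solves a game, and we do not know whether a translation of linear length exists in that case. We have not implemented the reductions.

\appendix
\section{Extended proofs}\label{sec:proofs}

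\subsection{Certificates}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
The implications $(3)\Rightarrow(2)$ and $(5)\Rightarrow(1)$ are trivial.

$(1)\Rightarrow(3)$. Fix a positional strategy with which Eve wins from all her winning positions. The tokens are her winning positions of the form $(t,\psi)$. Draw an edge from one to another if they can be consecutive positions of this form in a play that follows the strategy. Then (C1) and (C3) hold. For (C2), let $(t,\alpha)$ and $(t,\beta)$ be tokens with $(\alpha,\beta)$ opposed, and let $A$ be Eve's choice at $(t,\alpha)$. Adam may choose $A$ at $(t,\beta)$, and Eve answers with some $(j,t')\in A$. Adam may also answer her choice at $(t,\alpha)$ with $(j,t')$. So both required edges exist.

For the next two implications, given a token $x$ labelled $(t,\alpha)$, let $A_x$ be the set of pairs $(j,t')$ such that $x$ has a successor labelled $(t',\alpha_j)$. Condition (C2) says that $A_x\cap A_y\ne\emptyset$ for opposed tokens at a common state.

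$(2)\Rightarrow(1)$. Let $N_c(t)$ consist of the sets $A_x$ for all tokens $x$ at $t$ that belong to a positive occurrence of $c$. Eve plays while keeping a token labelled with the current position. At non-context subformulas she uses (C1). At a positive token $x$ she picks $A_x$. At a negative token $y$ she answers Adam's choice $A_x$ with an element of $A_x\cap A_y$. In every case the new position labels a successor token. She wins finite plays by (C1) and infinite plays by (C3).

$(3)\Rightarrow(4)$. Let $A_\alpha(t)=A_x$ if $x$ is the token labelled $(t,\alpha)$, and leave it undefined if there is no such token. By (C2) this is a selection. Evaluating under it amounts to treating each $\alpha$ as a positive occurrence of a variable of its own, whose family at $t$ is $\{A_\alpha(t)\}$ or $\emptyset$. Eve wins the corresponding game by following tokens as above.

$(4)\Rightarrow(5)$. Let $N_c(t)$ consist of the defined sets $A_\alpha(t)$ for the positive occurrences $\alpha$ of $c$. If $A_\alpha(t)\subseteq\vec U$ for such an $\alpha$, then a member of $N_c(t)$ is contained in $\vec U$. If $A_\beta(t)\subseteq\vec U$ for a negative occurrence $\beta$, then every member of $N_c(t)$ meets $A_\beta(t)$, and hence $\vec U$. Apply Lemma~\ref{lem:transfer} to the identity map.
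\end{proof}

\subsection{Linear time}

We use the following facts. On a finite arena, a game with a Streett objective is determined. If the Streett player wins, she wins with finite memory, and if her opponent wins, he wins with a positional strategy~\cite{Z}. Whether a finite graph has an infinite path from a given vertex that satisfies a Streett condition is decidable in polynomial time~\cite{EL}. A conjunction of parity conditions is a Streett condition with one pair for each odd priority of each conjunct.

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
\emph{A monitor for the lines.} We define a deterministic automaton that reads labels and outputs triples of priorities. Its states are the triples $(f,v_1,v_2)\in\{1,2\}\times(D\cup\{\top\})^2$, and it starts in $(1,0,0)$. On the label $(h_1,e_1,h_2,e_2)$ it acts as follows.
\begin{itemize}
\item If $h_1\ne h_2$, let $f'$ be the index with $h_{f'}=f$. It outputs $(e_{f'},e_{3-f'},0)$ and moves to $(f',\max(v_{h_1},e_1),\max(v_{h_2},e_2))$.
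\item If $h_1=h_2=h$, we call the round a \emph{fork}. It outputs $(\top,\top,v_h)$ and moves to $(1,e_1,e_2)$.
\end{itemize}
Each entry of a line determines all earlier entries. Suppose that a play has finitely many forks. Then it has exactly two lines. After the last fork, the first two output streams list their priorities and the third is constantly $0$.

Suppose that it has infinitely many forks. In the round before a fork with parent $h$, every line has the entry $h$. Hence there is exactly one line. The third stream lists its highest priorities between consecutive forks, interspersed with zeros, and the first two streams contain $\top$ infinitely often. In both cases, Builder wins iff all three streams are even.

\emph{Refuter's strategies.} Let $P$ be the set of pairs of a position and a monitor state. A reply at $v\in P$ determines a \emph{transition} $(v,\text{label},v')$, and there are polynomially many transitions. A move of Builder matters only through the set of transitions it offers. So the block game is a Streett game on a finite arena. We claim that Refuter wins from $v_0\in P$ iff there is a set $E$ of transitions such that
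\begin{enumerate}
\item[(i)] at every $v$ reachable from $v_0$ along $E$, every legal move has a reply whose transition is in $E$, and
\item[(ii)] no infinite $E$-path from $v_0$ produces three even streams.
\end{enumerate}
Given $E$, he wins by staying in it. Conversely, take a positional winning strategy, and let $E$ be the set of transitions that occur in plays from $v_0$ consistent with it. Then (i) holds. Each transition of $E$ is the strategy's answer to some move at its first vertex, regardless of the history. So every $E$-path from $v_0$ is a consistent play, and (ii) holds.

\emph{Space.} Enumerate all sets $E$. Condition (ii) takes polynomial time. To find a violation of (i), guess $v$ and $j$, and then guess the block letter by letter, deciding on the way which column is $i$. Store only the triples (source, highest priority, last subformula) of the trails that end in the current column. There are polynomially many such triples, and they can be updated from one column to the next. They determine the replies in each column and the values in column $L$. Every infinite path of $\Gamma_w$ eventually stays in one column, so safety can also be checked column by column. By Savitch's theorem, (i) is decidable in polynomial space. In particular, we can compute $W$.

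Finally, guess a stem from state $m$ backwards. Store the tokens of the state guessed last. Also store the set $T$ of pairs of subformulas that have tokens at a common state among those guessed so far, excluding $m$. For each new state, guess its propositions, its tokens and the edges between them, and check (C1). Check also that each opposed pair $(\alpha,\beta)$ of its tokens lies in $W$, or has $(\alpha_j,\beta_j)\in T$ for some $j$, or satisfies (C2) by jumps within the state. Edges to later states lie on no cycle, so they can be added freely, and (C3) is checked within each state. We may stop at any state that has a token for $\varphi$. This takes nondeterministic polynomial space, and Savitch's theorem applies again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
($\Rightarrow$) By Lemmas~\ref{lem:lasso} and~\ref{lem:cert}, there is a simple certificate on a lasso that certifies its first state. Let $z_0,\dots,z_{L-1}$ be the loop, entered at $z_0$. Let $B$ be the set of subformulas with a token at $z_0$. Put $(b,d,b')$ in $\Delta$ if the certificate has a path with at least one edge from $(z_0,b)$ to $(z_0,b')$ whose highest priority is $d$. By (C3), $(B,\Delta)$ is a summary.

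Let the letter $w_i$ carry the propositions of $z_i$. For each disjunction with a token at $z_i$, let it choose a disjunct to which that token has an edge. Map column $i$ to $z_{i\bmod L}$. By (C1) and simplicity, every path of $\Gamma_w$ that starts at a token is mapped to a path of the certificate. In particular, tokens are safe.

Builder always plays $w$, and maintains the following invariant after the first round. The two threads belong to tokens at a common state of the loop. Moreover, for each thread $(o,d,\alpha)$ with $o\ne\bot$, some path from $(z_0,o)$ to its token has highest priority $d$.

She applies (C2) to the two tokens, obtains an index $j$ and a state $z_i$, and plays $i$ and $j$. All sources are then tokens. Consider a trail with value $(o,d,\psi)$. It ends at a token. If $o\neq\bot$, there is a path from $(z_0,o)$ to that token with highest priority $d$. This path is the trail itself if its source is a boundary source. Otherwise it consists of the path from the invariant, the jump, and the trail. It follows that the move is legal and that every reply preserves the invariant.

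A line with infinitely many priorities $\top$ is even. Any other line eventually follows an infinite path of the certificate, and is even by (C3). So Builder wins from $*$. She also wins from $((\bot,0,\alpha),(\bot,0,\beta))$ whenever some $\alpha_j$ and $\beta_j$ have tokens at a common state $z_i$, by playing $w$, $i$ and $j$ in the first round.

To obtain a stem, keep the tokens on the initial segment and at $z_0$. Delete all edges that leave tokens at $z_0$ and all jumps into the loop. An opposed pair on the initial segment that thereby loses its witness for (C2) belongs to $W$, as just shown.

($\Leftarrow$) The proof of Lemma~\ref{lem:solve} presents the block game as a finite Streett game, so Builder wins with finite memory. Lines extend uniquely backwards, so her winning condition does not depend on finite prefixes. Hence there is a finite graph $\mathcal H$ with the following properties.
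\begin{itemize}
\item Every node carries a position and a legal move at that position.
\item For every reply to this move, an edge with the label of the reply leads to a node that carries the resulting position.
\item The position $*$ and the positions that define the pairs in $W$ are carried by some nodes.
\item Every infinite path of $\mathcal H$ is won by Builder.
\end{itemize}
Concatenate the blocks of all nodes into a loop, with one state per letter and one copy of a block per node. Attach the stem by identifying its state $m$ with the first state of the loop. The tokens on the loop are the trails of each node that end before the last column of its block, labelled by their last vertex. We identify a source with its trail of length zero. The stem tokens at $m$ are identified with the boundary sources of the first block. Besides the edges of the stem, there are three kinds of edges.
\begin{itemize}
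\item A trail has an edge to each of its extensions by one step. If the extension ends in the last column, its subformula $b$ lies in $B$ by legality. In that case the edge goes instead to the boundary source $b$ of the next block, and we call it a \emph{crossing}.
\item If two trails form a reply at a node, and this reply leads to the node $v'$, then trail $x\in\{1,2\}$ jumps to source $x$ of $v'$.
\item If two stem tokens at a common state before $m$ form a pair in $W$, they jump to sources 1 and 2 of a node that carries the corresponding position.
\end{itemize}
The jumps are allowed, because every state of the loop is reachable from everywhere. Condition (C1) follows from safety. Condition (C2) holds on the stem by construction, and on the loop because two opposed tokens at one state form a reply.

For (C3), consider an infinite path. If it stays in the stem, it is even. Otherwise it stays in the loop from some point on, and there are three cases.
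\begin{itemize}
\item It has infinitely many crossings. The segment between two consecutive crossings starts at a boundary source $b$ and consists of trails joined by jumps. Each jump copies the first two components of the value of a trail into the annotation of the next source. So the last trail, extended by the crossing step, has the value $(b,d,b')$, where $d$ is the highest priority of the segment and $b'$ is the next boundary source. By legality this triple is in $\Delta$. The segments thus form an infinite path of the finite graph $\Delta$, which is even because all its cycles are.
\item It has finitely many crossings and finitely many jumps. Then it eventually follows an infinite path of some $\Gamma_w$ from a source, which is even by safety.
\item It has finitely many crossings and infinitely many jumps. Then it eventually consists of trails from sources 1 and 2, joined by jumps. The replies that created these jumps form an infinite path of $\mathcal H$. The indices of the trails in these replies form a line, whose priorities are the highest priorities of the trails. This line is even because Builder wins.
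\end{itemize}
So we have a certificate, and $\varphi$ is linearly satisfiable by Lemma~\ref{lem:lasso}.
\end{proof}

\end{document}
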